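\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{The Clifford torus and the Cahn--Hilliard equation:\\ a short construction and the Lagrange multiplier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short construction of entire solutions of the fourth order Cahn--Hilliard equation which have prescribed volume and concentrate on the Clifford torus. The equation contains a Lagrange multiplier, as in the published version of a theorem of Rizzi. The preprint version of that theorem has no multiplier, and we do not prove it in that form. We show instead that the solutions described in the preprint do not exist: without the multiplier, no symmetric solution is uniformly close to the standard transition layer. Both results come from one expansion of the energy.
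\end{abstract}

\tableofcontents

\section{Introduction}

The Allen--Cahn equation
\[
\mu(u):=-\e^2\Delta u+W'(u)=0
\]
describes two phases separated by a layer of width $\e$. Throughout, $W$ is a smooth even function with
\begin{equation}\label{W}
W\ge0,\qquad W^{-1}(0)=\{\pm1\},\qquad W''(\pm1)=m^2>0 .
\end{equation}
Across the layer, $u$ follows the odd increasing solution $q$ of $q''=W'(q)$, $q(\pm\infty)=\pm1$. Modica and Mortola \cite{MM} showed that the associated energy converges to the area of the interface. In the opposite direction, Kohn and Sternberg \cite{KS} and Pacard and Ritor\'e \cite{PR} obtained solutions concentrating on a given minimal interface which is, respectively, strictly minimizing or nondegenerate.

The fourth order counterpart of this theory concerns
\[
E_\e(u):=\e^{-3}\int_{\R^3}\mu(u)^2\,dx,\qquad F(u):=-\e^2\Delta\mu(u)+W''(u)\mu(u).
\]
The gradient of $E_\e$ is $2\e^{-3}F$, and $E_\e$ approximates a multiple of the Willmore energy $\int H^2$ (see \cite{BP,RS}). Solutions of the Cahn--Hilliard equation $F(u)=0$ near certain planar Willmore curves were found in \cite{MMR}. Here we consider the Clifford torus
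\[
\Sigma:=\{\rho=1\},\qquad \rho(x):=\Big(\big(\sqrt{x_1^2+x_2^2}-\sqrt2\big)^2+x_3^2\Big)^{1/2}.
\]
Its exterior is $\Sigma^+:=\{\rho>1\}$, and its interior $\Sigma^-:=\{\rho<1\}$ has volume $2\sqrt2\pi^2$. We call a function \emph{symmetric} if it is even in $x_3$ and invariant under the rotations about the $x_3$-axis.

Theorem 2 of Rizzi's preprint \cite{R1} asserts that, for small $\e$, the equation $F(u)=0$ has symmetric solutions with $\int(1-u)=4\sqrt2\pi^2$ which converge to $\pm1$ in $\Sigma^\pm$, with four derivatives. In the published version \cite{R2} the equation is changed to
\begin{equation}\label{CH}
F(u)=\e^4\lambda(1-u)\qquad\text{in }\R^3,
\end{equation}
and the constraint to $\int(1-u)^2=8\sqrt2\pi^2c_\e$ with $c_\e\to1$. We solve \eqref{CH} under either constraint. Set $\sigma_k:=\int_\R t^kq'(t)^2dt$ for $k=0,2$.

\begin{theorem}\label{main}
Let $W$ be an even potential satisfying \eqref{W}, and choose one of the constraints
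\[
\text{\rm(i)}\ \int_{\R^3}(1-u)\,dx=4\sqrt2\pi^2,\qquad\quad
\text{\rm(ii)}\ \int_{\R^3}(1-u)^2dx=8\sqrt2\pi^2c_\e,
\]
where $c_\e\to1$ is arbitrary. For every small $\e>0$ there are a number $\lambda=\lambda_\e$ and a smooth symmetric solution $u_\e$ of \eqref{CH} satisfying this constraint. As $\e\to0$, we have $u_\e\to\pm1$ and $\nabla^nu_\e\to0$ for all $n\ge1$, uniformly on compact subsets of $\Sigma^\pm$, and
\[
\frac{\lambda_\e}{\e}\longrightarrow\frac{\sigma_2}{2\sqrt2}>0 .
\]
\end{theorem}

Case (ii) gives the result of \cite{R2}. Case (i) gives every conclusion of \cite[Theorem 2]{R1} except the vanishing of the right-hand side. The next result shows that this exception cannot be removed for solutions of the expected shape.

\begin{theorem}\label{none}
Let $W$ be as above. There is $\delta>0$ such that, for every small $\e>0$, the equation $F(u)=0$ has no symmetric solution $u\in C^4(\R^3)$ with
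\[
\sup_{\R^3}\Big|u-q\Big(\frac{\rho-1}{\e}\Big)\Big|\le\delta .
\]
\end{theorem}

\begin{remark}\rm
The functions constructed in \cite[Section 4]{R1} are symmetric, and for them this supremum is $O(\e)$. Hence they do not solve $F(u)=0$. The gap is in Section 7.2 there: a linear system is solved for a displacement and a multiplier, and the multiplier is then discarded without being shown to vanish. Theorem \ref{none} does not exclude solutions of another shape, such as several layers, or one layer farther from $\Sigma$. We do not decide whether such a family could satisfy the literal statement of \cite[Theorem 2]{R1}.
\end{remark}

The reason for the multiplier is that the best layer around $\Sigma$ has energy $8\pi^2\sigma_0+6\pi^2\sigma_2\e^2+O(\e^3)$. Dilating the torus amounts to decreasing $\e$, so it strictly lowers the energy.

The proof in \cite{R1} expands the fourth order operator $F$, and then uses a gluing procedure and three nested fixed point arguments in H\"older spaces. We expand only the second order expression $\mu$. In suitable coordinates the energy, with a penalization of the volume, is then uniformly convex on a fixed ball, and we minimize it. No result of \cite{R1,R2} is used, and the nondegeneracy of $\Sigma$ is proved directly.

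Several ingredients are known. The corrected layer is essentially that of \cite{R1}, and its correction term appears in the formal expansions of \cite{LM}. The splitting along $q'$, weighted by the square root of the Jacobian, comes from the spectral analysis of diffuse interfaces \cite{C}. Fei and Liu \cite{FL} used it to prove a lower bound for the linearization of $F$. Lemma \ref{geo} is the symmetric case of Weiner's stability theorem \cite{We}, written in the hyperbolic arclength used in \cite{LS}. The search for local minimizers follows the spirit of \cite{KS}, and the dilation argument is Pohozaev's \cite{Po}.

\section{Some facts about the geometry of the torus}

In the tube $T:=\{|\rho-1|<1/3\}$ we write $\sqrt{x_1^2+x_2^2}=\sqrt2+\rho\cos\theta$ and $x_3=\rho\sin\theta$. Symmetric functions on $T$ are functions of $(\rho,\theta)$ which are even in $\theta$. Let
\[
j:=\sqrt{\rho(\sqrt2+\rho\cos\theta)} .
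\]
For symmetric $f$ we have $\int_Tf\,dx=2\pi\iint fj^2\,d\rho\,d\theta$ and
\begin{gather}
j\Delta f=jf_{\rho\rho}+2j_\rho f_\rho+\rho^{-2}(jf_{\theta\theta}+2j_\theta f_\theta),\label{lap1}\\
j\Delta(f/j)=f_{\rho\rho}+\rho^{-2}f_{\theta\theta}+Vf,\label{lap2}
\end{gather}
where $V:=-(j_{\rho\rho}+\rho^{-2}j_{\theta\theta})/j$ is smooth. Put $R:=\sqrt2+\cos\theta$. The mean curvature of $\Sigma$ is $H=2-\sqrt2/R$. Since $j_{\rho\rho}=-1/(2j^3)$, the functions $j_n:=\partial_\rho^nj|_{\rho=1}$ are
\begin{equation}\label{jn}
j_0=\sqrt R,\qquad j_1=\frac{H}{2}j_0,\qquad j_2=-\frac{j_0}{2R^2},\qquad j_3=\frac{3j_1}{2R^2}.
\end{equation}
For a function $a(\theta)$ on $S^1=\R/2\pi\mathbb Z$ we define
\begin{gather*}
Pa:=\frac{(Ra')'}{R}+\frac{a}{R^2},\qquad \Lambda(a):=\int_\Sigma a=2\pi\int aR\,d\theta,\\
Q(a):=\int\Big\{\Big(\frac1R-2R\Big)a'^2+\Big(\frac32H^2-2H\Big)\frac{a^2}{R}\Big\}d\theta .
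\end{gather*}
The operator $P$ is symmetric for the measure $R\,d\theta$.

\begin{lemma}\label{geo}
We have $PH=0$, $\int RH^2d\theta=4\pi$ and $\int R^{-1}H^2d\theta=2\pi$. Moreover there is $c>0$ such that, for all even $a\in H^2(S^1)$,
\[
\int R(Pa)^2d\theta+Q(a)+\Lambda(a)^2\ge c\|a\|_{H^2}^2 .
\]
\end{lemma}

\begin{proof}
Define an angle $\vartheta$ by $\cos\vartheta=(1+\sqrt2\cos\theta)/R$ and $\sin\vartheta=\sin\theta/R$, and denote $d/d\vartheta$ by a dot. Then $d\vartheta=d\theta/R$ and $\kappa:=1/R=\sqrt2-\cos\vartheta$. Hence
\[
H=\sqrt2\cos\vartheta,\quad Pa=\kappa^2(\ddot a+a),\quad \ddot\kappa=\sqrt2-\kappa,\quad \dot\kappa^2=2\sqrt2\kappa-\kappa^2-1 .
\]
This gives $PH=0$, $\int R^{-1}H^2d\theta=2\pi$ and $\int RH^2d\theta=\int(4R-4\sqrt2+2/R)d\theta=4\pi$. Integrating by parts,
\begin{align*}
\int R(Pa)^2d\theta+Q(a)&=\int\big\{\kappa^2(\ddot a+a)^2+(\kappa^2-2)\dot a^2+(3\kappa^2-4\sqrt2\kappa+2)a^2\big\}d\vartheta\\
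&=\int\big\{\kappa^2\ddot a^2-(\kappa^2+2)\dot a^2+2\sqrt2\kappa a^2\big\}d\vartheta .
\end{align*}
In the same way, $\psi:=\kappa a$ satisfies
\[
\int\ddot\psi^2=\int\big\{\kappa^2\ddot a^2+(2\kappa^2-2)\dot a^2-\kappa\ddot\kappa a^2\big\},\qquad
\int\dot\psi^2=\int\big\{\kappa^2\dot a^2-\kappa\ddot\kappa a^2\big\}.
\]
Therefore
\[
\int R(Pa)^2d\theta+Q(a)=\int(\ddot\psi^2-3\dot\psi^2+2\psi^2)\,d\vartheta .
\]
On the mode $\cos n\vartheta$ this form has the symbol $(n^2-1)(n^2-2)$. It is thus coercive in $H^2$ on the modes $n\ne1$ and vanishes on $\psi=\cos\vartheta$. The latter corresponds to $a=1+\sqrt2\cos\theta$, for which $\Lambda(a)=6\sqrt2\pi^2\neq0$.
\end{proof}

\section{Functional setting}

From now on $\e$ is small, and the positive constants $c,C$ do not depend on it.

\subsection{Functions on $\R$}

Since $q'=\sqrt{2W(q)}$, the function $q'$ is comparable to $e^{-m|t|}$, and its derivatives are $O(e^{-m|t|})$. The operator $L_\star:=-\partial_t^2+W''(q)$ has essential spectrum $[m^2,\infty)$ and annihilates the positive function $q'$. So $0$ is its lowest eigenvalue, and it is simple and isolated:
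\begin{equation}\label{gap}
\int_\R\big(f'^2+W''(q)f^2\big)\ge c\int_\R f^2\qquad\text{whenever }\int_\R fq'=0 .
\end{equation}
The function
\[
\eta(t):=-q'(t)\int_0^tq'(y)^{-2}\int_{-\infty}^y z\,q'(z)^2\,dz\,dy
\]
solves $L_\star\eta=tq'$. Because $\int_\R zq'^2=0$, it decays exponentially with all its derivatives.

\subsection{Functions on $\R^3$}

We use the normalized scalar product and norms
\[
\langle f,g\rangle:=\frac1{2\pi\e}\int_{\R^3}fg\,dx,\qquad \|f\|_0^2:=\langle f,f\rangle,\qquad \|f\|_2^2:=\|f\|_0^2+\|\e^2\Delta f\|_0^2 .
\]
The norm $\|f\|_2$ controls $\e\|\nabla f\|_0$ and $\e^2\|\nabla^2f\|_0$. By Sobolev's inequality and scaling, $\|f\|_\infty\le C\e^{-1}\|f\|_2$.

Fix a smooth cutoff $\chi(\rho)\in[0,1]$, equal to $1$ for $|\rho-1|\le1/6$ and to $0$ for $|\rho-1|\ge1/4$, such that $\bar\chi:=\sqrt{1-\chi^2}$ is smooth. Given a function $a(\theta)$, set
\[
s:=\frac{\rho-1}{\e},\qquad t:=s-a(\theta),\qquad [f]:=\chi j^{-1}f(\theta,t),
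\]
with $[f]=0$ outside $T$. Then $\langle[f],[g]\rangle=\iint\chi^2fg\,dt\,d\theta$. Unless another argument is shown, $q$, $\eta$ and their derivatives are evaluated at $t$. The approximate solution is
\[
U_a:=q_a+\e^2[2j_2\eta],\qquad q_a:=\chi q+(1-\chi)\sgn s,
\]
and we put $L_a:=-\e^2\Delta+W''(U_a)$.

Let $Y$ be the Hilbert space of pairs $p=(a,w)$, with $a\in H^2(S^1)$ even and $w\in H^2(\R^3)$ symmetric. For $p\in Y$ we set
\begin{gather*}
u_p:=U_a+\e^2w,\\
\|p\|^2:=\|a\|_{H^2}^2+\|w\|_2^2,\qquad |p|_\infty:=\|a\|_\infty+\e^2\|w\|_\infty .
\end{gather*}
The map $p\mapsto u_p$ is smooth from $Y$ into $1+H^2(\R^3)$, and
\begin{equation}\label{sup}
|p|_\infty\le C\|p\|,\qquad\|u_p-U_0\|_\infty\le C|p|_\infty,\qquad\|U_0-q(s)\|_\infty\le C\e^2 .
\end{equation}
To make $p$ unique we use the subspace
\[
X:=\{p\in Y:\Pi w=0\},\qquad \Pi f(\theta):=\int_\R\chi jf\,q'(s)\,ds .
\]

\begin{lemma}\label{chart}
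There is $\delta_1>0$ such that each symmetric $u\in1+H^2(\R^3)$ with $\|u-U_0\|_\infty<\delta_1$ equals $u_p$ for exactly one $p\in X$ with $\|a\|_\infty<1$. This $p$ depends smoothly on $u$, and $|p|_\infty\le C\|u-U_0\|_\infty$.
\end{lemma}

\begin{proof}
For a constant $\alpha\in[-1,1]$ let $I(\theta,\alpha):=\Pi U_\alpha(\theta)$. This is a smooth function, even in $\theta$, and
\[
\partial_\alpha I=-\int\chi^2j\,q'(s-\alpha)q'(s)\,ds+O(\e^2)\le-c .
\]
The condition $\Pi(u-U_a)=0$ reads $I(\theta,a(\theta))=\Pi u(\theta)$. Since $|\Pi u-I(\theta,0)|\le C\|u-U_0\|_\infty$, it has exactly one solution, and $|a|\le C\|u-U_0\|_\infty$. The value $a(\theta)$ is a smooth function of $\theta$ and $\Pi u(\theta)$, and $\Pi$ is bounded from $H^2(\R^3)$ into $H^2(S^1)$. So $a\in H^2(S^1)$ depends smoothly on $u$, as does $w=\e^{-2}(u-U_a)$.
\end{proof}

\section{Idea of the proof: a convex minimization}

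We state five propositions and deduce the theorems from them. Their proofs occupy Sections 5--7. The first one describes solutions away from $\Sigma$.

\begin{proposition}\label{decay}
There are $\delta_2,\gamma>0$ such that, if $u\in C^4(\R^3)$ solves \eqref{CH} with $|\lambda|\le1$ and $\|u-q(s)\|_\infty\le\delta_2$, then
\[
|\nabla^n(u-z_\pm)|\le C_n\e^{-n}e^{-\gamma|s|}\quad\text{in }\Sigma^\pm,\qquad n\ge0,
\]
where $z_+=1$ and $z_-=-1+O(\e^4)$ is a constant.
\end{proposition}

By \eqref{sup} we may fix $d_0>0$ such that $\|p\|\le d_0$ implies $|p|_\infty<1$, $\|u_p-U_0\|_\infty<\delta_1$ and $\|u_p-q(s)\|_\infty\le\delta_2$. The rescaled energy and volume are
\[
\cF(p):=\e^{-4}\|\mu(u_p)\|_0^2=\frac{E_\e(u_p)}{2\pi\e^2},\qquad
\cG(p):=\frac1{4\e}\int_{\R^3}\big\{(1-u_p)^2-(1-U_0)^2\big\}dx .
\]
We compare $\cF$ with the quadratic form
\[
\cQ(p):=\sigma_0Q(a)+\|\nu_0(p)\|_0^2,\qquad \nu_0(p):=\chi j^{-1}j_0(Pa)\,q'(s)+L_0w .
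\]

\begin{proposition}\label{energy}
Let $p\in Y$.
\begin{itemize}
\item[\rm(a)] If $|p|_\infty<1$, then $|D\cF(p)p-2\cQ(p)|\le C(|p|_\infty+\e)\|p\|^2+C\e$.
\item[\rm(b)] $\|D\cF(0)\|\le C\e$, and $\|D^2\cF(p)-D^2\cQ\|\le C(\|p\|+\e)$ if $\|p\|\le d_0$.
\item[\rm(c)] If $\|p\|\le d_0$ and the functions $a(\theta)$, $w(x)$ are kept fixed, then
\[
\e\frac{d}{d\e}E_\e(u_p)=12\pi^2\sigma_2\e^2\big(1+O(\|p\|^2+\e)\big).
\]
\end{itemize}
\end{proposition}

\begin{proposition}\label{volume}
For $\|p\|\le d_0$, the function $\cG(p)-\Lambda(a)$ and its first two derivatives are $O(\e)$. Moreover
\[
\int_{\R^3}(1-u_p)^2=8\sqrt2\pi^2+O(\e),\qquad\int_{\{\rho<2\}}(1-u_p)=4\sqrt2\pi^2+2\e\Lambda(a)+O(\e^2).
\]
\end{proposition}

\begin{proposition}\label{coercive}
For every $p\in X$ we have $\cQ(p)+\Lambda(a)^2\ge c\|p\|^2$.
\end{proposition}

\begin{proposition}\label{multiplier}
If $\|p\|\le d_0$ and $u_p\in C^4(\R^3)$ solves \eqref{CH} with $|\lambda|\le1$, then
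\[
\lambda=\frac{\sigma_2}{2\sqrt2}\,\e\,\big(1+O(\|p\|^2+\e)\big).
\]
\end{proposition}

\subsection{Existence: the proof of Theorem \ref{main}}

For $|\tau|\le\sqrt\e$ consider
\[
\Phi_\tau:=\cF+(\cG-\tau)^2\qquad\text{on }B:=\{p\in X:\|p\|\le d\},\quad d\le d_0 .
\]
By Propositions \ref{energy}(b) and \ref{volume}, its Hessian differs from that of $\cQ+\Lambda^2$ by $O(d+\e)$. By Proposition \ref{coercive} we can fix $d$, independent of $\e$, so that $D^2\Phi_\tau\ge c$ on $B$. Hence $\Phi_\tau$ has a unique minimizer $p_\tau=(a_\tau,w_\tau)$ in $B$, and
\[
\|p_\tau\|\le C\|D\Phi_\tau(0)\|\le C(\e+|\tau|)\le C\sqrt\e .
\]
In particular $p_\tau$ is an interior point. Since $\|D\Phi_\tau-D\Phi_{\tau'}\|\le C|\tau-\tau'|$, uniform convexity also gives $\|p_\tau-p_{\tau'}\|\le C|\tau-\tau'|$.

Let $u=u_{p_\tau}$. By Lemma \ref{chart}, every small symmetric perturbation of $u$ in $H^2$ is an admissible competitor. The vanishing of the first variation reads
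\[
\int\mu(u)\big(-\e^2\Delta f+W''(u)f\big)=\e^4\lambda\int(1-u)f,\qquad\lambda:=\pi\big(\cG(p_\tau)-\tau\big),
\]
for all symmetric $f\in H^2(\R^3)$. Averaging over the symmetries extends this identity to all $f\in H^2(\R^3)$. As $u$ is bounded and $\mu(u)\in L^2$, it gives $\mu(u)\in H^2$. By Schauder estimates, $u$ is then a smooth solution of \eqref{CH}.

We have $|\lambda|\le C\sqrt\e$, so Propositions \ref{decay} and \ref{multiplier} apply. The first gives the convergence of $u$ and of its derivatives in $\Sigma^\pm$. The second gives $\lambda=\sigma_2\e/(2\sqrt2)+O(\e^2)$. Both hold uniformly in $\tau$, and it only remains to choose $\tau$.

Since $\lambda=O(\e)$, both $\cG(p_\tau)$ and $\Lambda(a_\tau)$ equal $\tau+O(\e)$. By Proposition \ref{volume} and the exponential decay in $\{\rho\ge2\}$,
\[
\int_{\R^3}(1-u_{p_\tau})\,dx=4\sqrt2\pi^2+2\e\tau+O(\e^2).
\]
The left-hand side is continuous in $\tau$, by dominated convergence. So it equals $4\sqrt2\pi^2$ for some $\tau\in(-\sqrt\e,\sqrt\e)$. This settles case (i).

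For case (ii), choose instead $\tau$ with $\cG(p_\tau)=0$, and call the resulting solution $v_\e$. Then $\int(1-v_\e)^2=N(\e):=\int(1-U_0)^2$. The explicit function $N$ is continuous and tends to $8\sqrt2\pi^2$ as $\e\to0$. Hence there are numbers $\ell=\ell_\e\to1$ with $\ell^3N(\e/\ell)=8\sqrt2\pi^2c_\e$. The function $u_\e(x):=v_{\e/\ell}(x/\ell)$ satisfies (ii) and solves \eqref{CH}, with the multiplier of $v_{\e/\ell}$ divided by $\ell^4$. Since $\ell\to1$, it has all the stated properties.\qed

\subsection{Nonexistence: the proof of Theorem \ref{none}}

Suppose that $u$ is such a solution, with $\delta$ small. Proposition \ref{decay} gives $u-1\in H^2(\R^3)$. By Lemma \ref{chart} and \eqref{sup}, $u=u_p$ with $p\in X$ and $|p|_\infty\le C(\delta+\e^2)$. Since $F(u)=0$, we have $D\cF(p)p=0$. Propositions \ref{coercive} and \ref{energy}(a) now yield
\[
c\|p\|^2\le\cQ(p)+\Lambda(a)^2\le C(\delta+\e)\|p\|^2+C\e+C\delta^2 .
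\]
For small $\delta$ and $\e$ this gives $\|p\|^2\le C(\delta^2+\e)$. Then Proposition \ref{multiplier} applies and forces $\lambda>0$, whereas $\lambda=0$.\qed

\section{The approximate solution}

In this section $|p|_\infty<1$.

\subsection{The error}

We call \emph{profile} a smooth function $g(\e,s,\theta,\alpha)$, defined for $|\alpha|\le1$, with the following properties. It vanishes for $|\e s|\ge1/4$. Together with all its derivatives in $(\log\e,s,\theta,\alpha)$, it is bounded by $C_n(1+|s|)^{-n}$ for every $n$, uniformly in $\e$, $\theta$ and $\alpha$. The letter $\cR$ stands for any expression
\[
g_0+g_1a'+g_2a'^2+g_3a'',
\]
where the $g_i$ are fixed profiles evaluated at $\alpha=a(\theta)$. From $\int a'^4=-3\int aa'^2a''$ we get
\begin{equation}\label{GN}
\|a'^2\|_{L^2}\le3\|a\|_\infty\|a''\|_{L^2},\qquad\text{hence}\qquad\|\cR\|_0\le C(1+\|p\|).
\end{equation}

All the remainders below are of two kinds. First, if a smooth $b(\rho,\theta)$ vanishes to order $n$ on $\Sigma$ and $h$ is a Schwartz function, then $\chi bh(s-\alpha)$ is $\e^n$ times a profile, because $\rho-1=\e s$. Second, the errors caused by the cutoff are supported in $|s|\ge1/(6\e)$ and decay exponentially in $s$, so they are $\e^n\cR$ for every $n$.

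For smooth $b(\theta)$ and $h\in\{q',\eta\}$, formula \eqref{lap2} thus gives
\begin{equation}\label{conj}
L_a[bh]=[bL_\star h]+\e^2\cR .
\end{equation}
The same holds with $W''(q_a)$ in place of $W''(U_a)$.

Let $k:=j/\rho^2$. By \eqref{lap1} and $q''=W'(q)$, in $T$ we have exactly
\[
j\mu(q)=-2\e j_\rho q'+\e^2\big\{(ka''+2k_\theta a')q'-ka'^2q''\big\}.
\]
We insert the Taylor expansions
\[
j_\rho=j_1+\e sj_2+\tfrac12\e^2s^2j_3+\dots,\qquad k=j_0+\e sk_1+\dots,\qquad k_1:=j_1-2j_0,
\]
with $s=t+a$. By \eqref{jn}, $j_0a''+2j_0'a'-2j_2a=j_0Pa$. So the coefficient of $\e^2$ is $j_0\{(Pa)q'-a'^2q''\}-2j_2tq'$. By \eqref{conj}, the correction $\e^2[2j_2\eta]$ cancels its last term, with an error $\e^4\cR$. We obtain
\begin{equation}\label{error}
\mu(U_a)=\e[A_1]+\e^2[A_2]+\e^3[A_3]+\e^4\cR,
\end{equation}
where
\begin{gather*}
A_1:=-2j_1q',\qquad A_2:=j_0\big\{(Pa)q'-a'^2q''\big\},\\
A_3:=-j_3s^2q'+s\big\{(k_1a''+2k_1'a')q'-k_1a'^2q''\big\}.
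\end{gather*}

We need three integrals over $\R\times S^1$. Integrating in $t$,
\[
\int q'q''=0,\quad\int sq'^2=\sigma_0a,\quad\int s^2q'^2=\sigma_2+\sigma_0a^2,\quad\int sq'q''=-\frac{\sigma_0}2 .
\]
By Lemma \ref{geo} and the symmetry of $P$,
\begin{equation}\label{I12}
\iint A_1^2=\sigma_0\int RH^2=4\pi\sigma_0,\qquad\iint A_1A_2=-\sigma_0\int RH\,Pa=0 .
\end{equation}
Furthermore, integrating by parts in $\theta$,
\begin{align*}
2\iint A_1A_3&=4\int j_1\Big\{j_3(\sigma_2+\sigma_0a^2)-\sigma_0a(k_1a''+2k_1'a')-\frac{\sigma_0}2k_1a'^2\Big\}\\
&=4\sigma_2\int j_1j_3+\sigma_0\int\big\{4j_1j_3a^2+2j_1k_1a'^2+4(j_1'k_1-j_1k_1')aa'\big\}.
\end{align*}
By \eqref{jn}, we have $4j_1j_3=3H^2/(2R)$, $2j_1k_1=1/R-2R$ and $j_1'k_1-j_1k_1'=-RH'$. Since $PH=0$, also $-4\int RH'aa'=2\int(RH')'a^2=-2\int Ha^2/R$. Hence
\begin{equation}\label{I3}
2\iint A_1A_3=3\pi\sigma_2+\sigma_0Q(a).
\end{equation}

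\subsection{The proof of Proposition \ref{energy}}

By Taylor's formula, $\mu(u_p)=\mu(U_a)+\e^2L_aw+\e^4w^2G$, where $G$ is a smooth function of $(U_a,\e^2w)$. So \eqref{error} becomes
\[
\mu(u_p)=\e[A_1]+\e^2\nu+\e^3[A_3]+\e^4\cR,\qquad\nu:=[A_2]+L_aw+\e^2w^2G .
\]
We square this identity. The key point is that $L_\star q'=0$, so that by \eqref{conj}
\[
\langle[A_1],L_aw\rangle=\langle L_a[A_1],w\rangle=\e^2\langle\cR,w\rangle .
\]
With \eqref{I12} and \eqref{I3}, we arrive at
\begin{equation}\label{expansion}
\cF(p)=4\pi\sigma_0\e^{-2}+3\pi\sigma_2+\sigma_0Q(a)+\|\nu\|_0^2+\e\,\cS .
\end{equation}
Here $\cS$ is a finite sum of terms of the forms
\[
\langle\cR,w\rangle,\qquad\langle[A_1],w^2G\rangle,\qquad\langle\cR,\nu\rangle,\qquad\langle\cR,\cR\rangle,
\]
and of the error made in replacing $\chi^2$ by $1$ in the three integrals. That error is an integral over $S^1$ of $1,a',a'^2,a''$ multiplied by functions of $(\e,\theta,a)$ which are exponentially small with all their derivatives.

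Let $\partial$ denote the identity, the radial derivative $f\mapsto Df(p)p$, or the operator $\e\partial_\e$ at fixed $x$ and $p$. On profiles the last one acts as $\partial_{\log\e}-s\partial_s$. In all three cases $\partial\cR$ is again of the form $\cR$, and $\partial U_a$, $\partial(\e^2w)$, $\partial G$ and $\partial[A_1]$ are uniformly bounded. Using \eqref{GN}, we get
\begin{equation}\label{tame}
\|\partial\nu\|_0\le C\|p\|,\qquad|\partial\cS|\le C(1+\|p\|^2).
\end{equation}
Since $E_\e(u_p)=2\pi\e^2\cF(p)$, statement (c) follows from \eqref{expansion} and \eqref{tame}.

Next, $\nu_0(p)$ is the linear part of $\nu$. Each term of $\nu-\nu_0(p)$ and of $D\nu(p)p-\nu_0(p)$ is pointwise bounded by a constant times one of
\[
|a|\,|Pa|\,\chi e^{-m|s|},\qquad a'^2\chi e^{-m|s|},\qquad\|a\|_\infty|w|,\qquad\e^2w^2 .
\]
By \eqref{GN}, both differences therefore have norm at most $C|p|_\infty\|p\|$. Inserting this and \eqref{tame} in
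\[
D\cF(p)p=2\sigma_0Q(a)+2\langle\nu,D\nu(p)p\rangle+\e D\cS(p)p
\]
proves (a).

Finally, for $\|p\|\le d_0$ the first two derivatives of $\nu$ and $\cS$ in $p$ are uniformly bounded. Indeed, $\|a\|_{C^1}+\e^2\|w\|_\infty\le C\|p\|$, the same bound holds for the increments, and $a''$ enters $\cR$ and $A_2$ linearly. So at most one factor in each term of $\nu$, and at most two in each term of $\cS$, have to be estimated in $L^2$; all the others are bounded. As $\nu(0)=0$ and $D\nu(0)=\nu_0$, statement (b) follows from \eqref{expansion}.\qed

\subsection{The proof of Proposition \ref{volume}}

For symmetric integrands in $T$, the volume element is $2\pi\e(R+O(\e s))\,ds\,d\theta$. Differentiating in $\alpha$ and using that $q$ is odd, we find
\[
\int_\R\big(\sgn s-q(s-\alpha)\big)ds=2\alpha,\qquad\int_\R\big\{(1-q(s-\alpha))^2-(1-q(s))^2\big\}ds=4\alpha .
\]
Therefore
\[
\int(1-U_a)=2|\Sigma^-|+2\e\Lambda(a),\qquad\int\big\{(1-U_a)^2-(1-U_0)^2\big\}=4\e\Lambda(a),
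\]
up to errors $\e^2\int g(\e,\theta,a(\theta))\,d\theta$, where $g$ and its derivatives in $a$ are bounded. Also $\int(1-U_0)^2=4|\Sigma^-|+O(\e)$. The terms containing $w$ are multiples of
\[
\e^2\int(1-U_a)w,\qquad\e^4\int w^2,\qquad\e^2\int_{\{\rho<2\}}w .
\]
Since $\|w\|_{L^2(\R^3)}\le C\e^{1/2}\|p\|$, they are $O(\e^{5/2})$ together with their first two derivatives.\qed

\section{Coercivity: the proof of Proposition \ref{coercive}}

Let $p\in X$, and regard $f:=\chi jw$ as a function of $(s,\theta)\in\R\times S^1$. Then $\int fq'(s)\,ds=0$ for every $\theta$. By \eqref{lap2},
\begin{equation}\label{flat}
jL_0(\chi w)=L_\star f-\e^2\rho^{-2}f_{\theta\theta}+O(\e^2|f|),
\end{equation}
where $L_\star$ acts in the variable $s$. Multiplying by $f$ and using \eqref{gap}, we get $\langle L_0(\chi w),\chi w\rangle\ge c\|\chi w\|_0^2$. The same inequality holds for $\bar\chi w$, because $W''(U_0)\ge m^2/2$ on the support of $\bar\chi$. Since $\chi^2+\bar\chi^2=1$,
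\[
\langle L_0w,w\rangle=\langle L_0(\chi w),\chi w\rangle+\langle L_0(\bar\chi w),\bar\chi w\rangle-\e^2\big\langle(|\nabla\chi|^2+|\nabla\bar\chi|^2)w,w\big\rangle\ge c\|w\|_0^2 .
\]
Thus $\|L_0w\|_0\ge c\|w\|_0$. As $W''(U_0)$ is bounded, it follows that $\|L_0w\|_0\ge c\|w\|_2$.

Now multiply \eqref{flat} by $q'(s)$ and integrate in $s$. The term $L_\star f$ gives zero. Moreover $\int f_{\theta\theta}q'(s)\,ds=0$, so $\rho^{-2}$ can be replaced by $\rho^{-2}-1=O(\e s)$. Since $\e^2\|f_{\theta\theta}\|_{L^2}\le C\|w\|_2$ and $\|L_0(\chi w)-\chi L_0w\|_0\le C\e\|w\|_2$, we obtain
\[
\|\Pi L_0w\|_{L^2(S^1)}\le C\e\|w\|_2 .
\]
Consequently
\begin{align*}
\|\nu_0(p)\|_0^2&=\iint\chi^2R(Pa)^2q'(s)^2\,ds\,d\theta+2\int j_0(Pa)\,\Pi L_0w\,d\theta+\|L_0w\|_0^2\\
&\ge\sigma_0\int R(Pa)^2d\theta+c\|w\|_2^2-C\e\|p\|^2 .
\end{align*}
We add $\sigma_0Q(a)+\Lambda(a)^2$ and apply Lemma \ref{geo}.\qed

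\section{Decay and the Lagrange multiplier}

\subsection{The proof of Proposition \ref{decay}}

In the variable $y=x/\e$, equation \eqref{CH} is the system
\[
\Delta u=W'(u)-\mu,\qquad\Delta\mu=W''(u)\mu-\e^4\lambda(1-u),
\]
and $|u|\le2$. Let $\zeta$ be a standard cutoff on a unit ball, and put $I:=\int\zeta^4\mu^2$. Testing the second equation with $\zeta^6\mu$ gives $\int\zeta^6|\nabla\mu|^2\le C(1+I)$. Testing the first with $\zeta^4\mu$, and using the second to express $\Delta\mu$, gives
\[
I=\int\zeta^4\mu W'(u)-\int u\,\Delta(\zeta^4\mu)\le C+C\int\big(\zeta^2|\mu|+\zeta^3|\nabla\mu|\big)\le C(1+I)^{1/2}.
\]
So $I\le C$. By interior elliptic estimates, $u$, $\mu$ and all their derivatives in $y$ are uniformly bounded.

Let $z=z_\pm$ be the solution near $\pm1$ of $W''(z)W'(z)=\e^4\lambda(1-z)$. Then $z_+=1$ and $z_-=-1+O(\e^4)$. Fix $s_0$ with $1-q(s_0)\le\delta_2$. In the region $\{\pm s>s_0\}$, the functions $v:=u-z$ and $\xi:=\mu-W'(z)$ satisfy
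\[
\Delta v=(m^2+e_1)v-\xi,\qquad\Delta\xi=(m^2+e_2)\xi+e_3v,
\]
where the $e_i$ are smooth functions of $u$ and $|e_i|\le C(\delta_2+\e^4)$. Put $g:=v^2+m^{-4}\xi^2$, so that $|v\xi|\le m^2g/2$. For small $\delta_2$,
\[
\Delta g\ge2v\Delta v+2m^{-4}\xi\Delta\xi\ge\beta^2g,\qquad\beta:=m/\sqrt2 .
\]
If $y_0$ lies in this region, so does the open ball centred at $y_0$ of radius $\ell=|s(y_0)|-s_0$. On this ball we compare $g$ with a multiple of $\sum_i\cosh\beta(y-y_0)_i$. The maximum principle gives $g(y_0)\le Ce^{-\beta\ell/\sqrt3}$. Interior estimates for the linear system give the same decay for the derivatives of $v$. For $|s|\le s_0+1$ the claim follows from the uniform bounds.\qed

\subsection{The proof of Proposition \ref{multiplier}}

Write $u=u_p$. For every $\ell>0$ we have $E_{\ell\e}(u)=E_\e(u(\ell\,\cdot))$. By Proposition \ref{decay} we may differentiate at $\ell=1$, which gives $\e(\partial_\e E_\e)(u)=DE_\e(u)[x\cdot\nabla u]$. By the chain rule and \eqref{CH},
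\[
\e\frac{d}{d\e}E_\e(u_p)=DE_\e(u)\big[x\cdot\nabla u+\e\partial_\e u_p\big]=2\e\lambda\int(1-u)\big(x\cdot\nabla u+\e\partial_\e u_p\big)dx .
\]
Integrating by parts and using Proposition \ref{volume},
\[
\int(1-u)\,x\cdot\nabla u=\frac32\int(1-u)^2=12\sqrt2\pi^2+O(\e).
\]
Moreover $\e\partial_\e u_p$ is the sum of a profile and $2\e^2w$, so $\int(1-u)\,\e\partial_\e u_p=O(\e)$. Comparing with Proposition \ref{energy}(c), we conclude that
\[
24\sqrt2\pi^2\e\lambda\,\big(1+O(\e)\big)=12\pi^2\sigma_2\e^2\big(1+O(\|p\|^2+\e)\big),
\]
which is the assertion.\qed

\end{document}
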